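\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Sharp remainders in the almost sure Weyl law for non-self-adjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count, in sectors, the large eigenvalues of a non-self-adjoint elliptic operator on a compact manifold, perturbed by a Gaussian potential. We obtain the almost sure Weyl law with an optimal uniform remainder, also when the edges of the sector are degenerate directions. No symmetry of the operator is needed if the variances decay polynomially. For operators equal to their transpose, every subexponential rate is allowed, while the law can fail at an exponential rate.
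\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of a non-self-adjoint differential operator is often very unstable and need not obey the Weyl law. M.~Hager \cite{Ha} found, for semiclassical operators in dimension one, that a small random perturbation restores this law. Hager and J.~Sj\"ostrand \cite{HaSj} passed to higher dimensions, and Sj\"ostrand \cite{Sj1,Sj2} treated random potentials for operators equal to their transpose. For the large eigenvalues of a fixed operator, an almost sure law was proved on the circle by W.~Bordeaux Montrieux \cite{Bo}, and on compact manifolds by Bordeaux Montrieux and Sj\"ostrand \cite{BoSj}. See \cite{Sj3,Vo} for later accounts, and \cite{Be} for a recent analogue on quantized tori, where symmetry is again assumed.

The closest earlier result is the main theorem of \cite{BoSj}, of which we know no published improvement. We determine its optimal remainder and the range of admissible decay rates for the variances. For polynomial decay we also remove the symmetry assumption.

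Let $X$ be a compact smooth $n$-dimensional manifold with a smooth positive density $dx$. Let $P$ be a scalar elliptic differential operator with smooth coefficients, of even order $m\ge2$, whose principal symbol satisfies $p(T^*X)\ne{\bf C}$. After multiplying $P$ by a unimodular constant, we have
\begin{equation}\label{in.1}
F:=\arg p\in\,]-\pi,\pi[\quad\hbox{on }T^*X\setminus0 .
\end{equation}
We write $P^t$ for the transpose with respect to $\int uv\,dx$. The order is automatically even if $P^t=P$, or if $n\ge2$ and (\ref{in.1}) holds. As in \cite{BoSj}, for an integer $N_0\ge1$ we say that ${\cal P}(\theta,N_0)$ holds if
\[
\sum_{j=1}^{N_0}|\nabla^jF|\ne0\quad\hbox{at every point of $S^*X$ where }F=\theta .
\]

Let $\widetilde R>0$ be a self-adjoint elliptic differential operator of order 2, with orthonormal eigenbasis $e_j$ and eigenvalues $\mu_j^2$. The random potential is
\[
q=\sum_j\sigma_j\gamma_j(\omega)e_j ,
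\]
where the $\gamma_j$ are independent standard complex Gaussian variables. We assume that
\begin{equation}\label{in.2}
C^{-1}e^{-C\ell(\mu_j)}\le\sigma_j\le C\mu_j^{-\rho_0},\qquad\rho_0>n/2,
\end{equation}
where $\ell:[0,\infty[\to[0,\infty[$ is increasing and concave, $\ln(1+\mu)\le C\ell(\mu)$, and $\ell(\mu)=o(\mu)$ at infinity. Since $\sum_{\mu_j\le\mu}|e_j(x)|^2=\cO(\mu^n)$, the variance of $\widetilde R^{s/2}q(x)$ is bounded for small $s>0$. Hence, almost surely, $q\in W^{s,r}$ for all $r<\infty$, so $q$ is continuous and $P+q$ has discrete spectrum.

For $-\pi\le\theta_1\le\theta_2\le\pi$ and a function $g>0$, put
\begin{gather*}
\Gamma=\{re^{i\theta};\ \theta_1\le\theta\le\theta_2,\ 0\le r\le\lambda g(\theta)\},\\
\cR(\theta_1,\theta_2,g,\lambda)=\#(\sigma(P+q)\cap\Gamma)-(2\pi)^{-n}\vol p^{-1}(\Gamma),
\end{gather*}
counting algebraic multiplicities, and set
\[
{\cal E}(\lambda)=\lambda^{\frac nm}\Big(\frac{\ell(\lambda^{1/m})}{\lambda^{1/m}}\Big)^{\frac1{N_0+1}} .
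\]

\begin{theo}\label{in1}
Assume (\ref{in.1}), (\ref{in.2}) and at least one of the conditions
\[
{\rm(a)}\quad\ell(\mu)=\ln(1+\mu),\qquad\qquad{\rm(b)}\quad P^t=P .
\]
Let $\Theta\subset[-\pi,\pi]$ be a compact set on which ${\cal P}(\theta,N_0)$ holds. Let ${\cal G}$ be a family of functions $g$ such that $\ln g$ is bounded in the Lipschitz norm on $[-\pi,\pi]$. Then there is a constant $C$, and almost surely a finite $C(\omega)$, such that
\begin{equation}\label{in.3}
|\cR(\theta_1,\theta_2,g,\lambda)|\le C(\omega)+C{\cal E}(\lambda)
\end{equation}
for all $\lambda\ge1$, $g\in{\cal G}$ and $\theta_1\le\theta_2$ in $\Theta$.
\end{theo}

In \cite{BoSj} one has $P^t=P$, $\rho_0>n$ and $\sigma_j\gtrsim\mu_j^{-\rho_0}\exp(-\mu_j^{\beta/(M+1)})$, with $0\le\beta<1/2$ and a certain $M>0$. The remainder there is
\[
\lambda^{\frac nm-\frac{1/2-\beta-\delta}{m(N_0+1)}},\qquad\delta>0 .
\]
Theorem \ref{in1} replaces $1/2-\beta-\delta$ by $1-\beta/(M+1)$, with a factor $(\ln\lambda)^{1/(N_0+1)}$ when $\beta=0$. The power saving is thus more than doubled.

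By Sard's theorem, ${\cal P}(\theta,1)$ holds for almost every $\theta$. Applying the theorem to a countable dense set of such angles and using monotonicity, we also get $\cR=o(\lambda^{n/m})$ almost surely whenever $F^{-1}(\theta_1)$ and $F^{-1}(\theta_2)$ have measure zero.

The next two results show that the remainder and the condition $\ell(\mu)=o(\mu)$ are sharp. In both, $X={\bf R}^n/2\pi{\bf Z}^n$ with any $n\ge1$, and $\widetilde R=1-\Delta$.

\begin{theo}\label{in2}
Let $N_0$ and $\ell$ be as above. If $N_0$ is odd, assume that $\ell(\mu)/\ln\mu\to\infty$. There are an operator $P=P^t$ of order 2 and constants $C,c>0$ such that the assumptions of Theorem \ref{in1} hold with $\sigma_j=e^{-C\ell(\mu_j)}$ and $\Theta=\{-1\}\cup[-\frac12,\frac12]$, and almost surely, for all large $\Lambda$,
\[
\sup_{|\theta|\le1/2,\ 1\le\lambda\le\Lambda}|\cR(-1,\theta,1,\lambda)|\ge c\,{\cal E}(\Lambda).
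\]
\end{theo}

\begin{prop}\label{in3}
Let $\sigma_j=e^{-\mu_j}$. There are an elliptic $P=P^t$ of order 2 satisfying (\ref{in.1}), and angles $\theta_1<\theta_2$ satisfying ${\cal P}(\theta_j,1)$, such that $\vol p^{-1}(\Gamma)\asymp\lambda^{n/2}$, while almost surely only finitely many eigenvalues of $P+q$ have their argument in $[\theta_1,\theta_2]$.
\end{prop}

We have not been able to treat non-symmetric operators when the variances decay faster than every power. Also, Theorem \ref{in2} concerns the uniform estimate (\ref{in.3}); it does not exclude a better bound for an individual sector.

The relative determinant and the dyadic reduction come from \cite{HaSj,Sj2,Bo,BoSj}. The two main new steps are an estimate along degenerate rays (Proposition \ref{re2}) and a lower bound for the determinant without symmetry (Section \ref{ns}). The first uses the Nirenberg--Treves multiplier in Wick quantization, as in Lerner's work \cite{Le}, and a weak type bound of a kind that is classical for operator valued Herglotz functions, cf.\ \cite{Na}. The second compares scalar and matrix valued potentials, in the spirit of Doyle's structured singular value \cite{Do} and of Lov\'asz's theorem on spaces spanned by matrices of rank one \cite{Lo}. In the symmetric case, the use of squares and the step by step improvement of the potential go back to \cite{Sj1}; see \cite{MePo} for a related argument on matrices. We use the semiclassical calculus \cite{Zw} freely.

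\section{Volume considerations}

We identify $S^*X$ with $\{|p|=1\}$ and use $r=\ln|p|$ as radial variable. The symplectic volume is $e^{nr/m}dr$ times a smooth density on $S^*X$.

\begin{prop}\label{vo1}
Uniformly for $\theta$ in a neighborhood of $\Theta$ and $0<y\le1$, the set $\{|F-\theta|\le y\}\subset S^*X$ has volume $\cO(y^{1/N_0})$, and $\sgn(F-\theta)$ has total variation $\cO(1)$ on $S^*X$.
\end{prop}

\begin{proof}
At a point of $F^{-1}(\Theta)$, consider the first non-constant homogeneous term in the Taylor series of $F$. It has degree $j\le N_0$. Choose coordinates such that this term vanishes on none of the axes. In a small cube we then have $|\partial_i^jF|\ge c>0$ for all $i$. On a segment parallel to an axis, $F-\theta$ has at most $j$ zeros, by Rolle's theorem. On the same segment, the set $\{|F-\theta|\le y\}$ has length $\cO(y^{1/j})$, as one sees from the divided difference at $j+1$ well separated points of that set. Integrate in the other variables, and cover $F^{-1}(\Theta)$ by finitely many such open cubes.
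\end{proof}

\section{Semiclassical reduction}

We may assume $\ell(\mu)\ge\ln(1+\mu)$. For small $h>0$, put
\[
N=(2\pi h)^{-n},\qquad L=\ell(1/h)\ge|\ln h|,\qquad\epsilon=hL .
\]
The spectral parameter is $z=e^w$, where $w=t+i\theta$, $|t|\le t_*$, $|\theta|\le\pi$, and $t_*$ is large and fixed. All constants are uniform in $h$ and $w$.

Let ${\cal K}=\{|p|\le e^{t_*+2}\}$, and let $0\le\chi_0\le1$ be smooth, supported in ${\cal K}$ and equal to 1 for $|p|\le e^{t_*+1}$. Then $\widetilde p=\exp((1-\chi_0)\ln p+(t_*+1)\chi_0)$ satisfies $|\widetilde p|\ge e^{t_*+1}$. Let $\Pi=1_{[0,C]}(h^2\widetilde R)$, with $C$ so large that $\Pi=1$ microlocally near ${\cal K}$. Its rank is $\cO(N)$. Fix an $h$-quantization with $\Op(1)=1$ and $\Op(\bar c)=\Op(c)^*$. Let ${\cal S}$ be the space of smooth symbols that are constant outside ${\cal K}$. For $c\in{\cal S}$, write $[c]=\Pi\Op(c)\Pi$, acting on the range of $\Pi$.

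Put $A=h^mP-z$, $W=\Pi\Op(\widetilde p-p)\Pi$ and $\widetilde A=A+W$. The inverse of $\widetilde A$ is an $h$-pseudodifferential operator of order $-m$. For a small bounded potential $Q$, the zeros in $z$ of
\[
D(Q)=\det(1-(\widetilde A+Q)^{-1}W)
\]
are the eigenvalues of $h^mP+Q$, with their multiplicities (cf.\ \cite[Section 3]{Sj2}). On the range of $\Pi$ we have
\[
M:=\Pi(1-\widetilde A^{-1}W)\Pi=[a]+\cO(h),\qquad a=\frac{p-z}{\widetilde p-z}.
\]
Let $\eta=C_0h$, where the large constant $C_0$ will be fixed in Section \ref{ns}. Let $k=k(w)$ be the number of singular values of $M$ smaller than $\eta$, and let $M'$ be obtained by raising these to $\eta$. We set
\[
U(w)=\ln|\det M'|,\qquad\Phi(w)=N\int_{T^*X}\ln|a| .
\]

The operator $W_1=\widetilde A(M'-M)\Pi$ factors as $R_-R_+$, where $R_+:L^2\to{\bf C}^k$ gives the coordinates along the $k$ right singular vectors. The operator $\widetilde A^{-1}(A+W_1)$ is block triangular with respect to $\Pi$, with diagonal blocks $M'$ and $1$. Hence $E=(A+W_1)^{-1}$ exists and
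\[
\|E\|\le C_1/\eta,\qquad\|R_-\|\le C_1\eta,\qquad\|R_+\|\le1,
\]
with $C_1$ independent of $C_0$. For $\|Q\|\le\eta/(2C_1)$, define
\[
E_Q=(A+W_1+Q)^{-1},\qquad Z(Q)=1-R_+E_QR_-,\qquad d(Q)=\det Z(Q).
\]
Then $\|Z(Q)\|\le C$. The inverse $G_Q=(A+Q)^{-1}$ exists exactly when $d(Q)\ne0$, and then
\begin{equation}\label{sc.1}
G_Q=E_Q+E_QR_-Z(Q)^{-1}R_+E_Q,\qquad Z(Q)^{-1}=1+R_+G_QR_- .
\end{equation}
In particular,
\begin{equation}\label{sc.2}
(1+Ch\|G_Q\|)^{-k}\le|d(Q)|\le C^k .
\end{equation}
We have $D=D_1d$, where $D_1(Q)=\det(1-(\widetilde A+Q)^{-1}(W-W_1))$ and $D_1(0)=\det M'$. The derivative of $\ln D_1$ in the direction $v$ is $\tr((E_Q-(\widetilde A+Q)^{-1})v)$. The difference of inverses has rank $\cO(N)$ and norm $\cO(1/h)$. Since $m\ge2$, we get
\begin{equation}\label{sc.3}
u(w):=\ln|D(h^mq)|=U+\ln|d(h^mq)|+\cO(hN|\ln h|)
\end{equation}
whenever $\|q\|_\infty\le|\ln h|$.

\section{The regularized determinant}

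This section is deterministic. We prove the following two estimates.

\begin{prop}\label{re1}
If $\gamma:[-\pi,\pi]\to[-t_*,t_*]$ has Lipschitz constant $\cO(1)$, then along the curve $w=\gamma(\theta)+i\theta$,
\[
\int k\,d\theta\le ChN,\qquad\int|U-\Phi|\,d\theta\le ChN|\ln h| .
\]
\end{prop}

\begin{prop}\label{re2}
For $\theta$ near $\Theta$ and every interval $I\subset[-t_*,t_*]$,
\[
\int_Ik(t+i\theta)\,dt\le ChN,\qquad\Big|\int_I(U-\Phi)(t+i\theta)\,dt\Big|\le ChN|\ln h| .
\]
\end{prop}

Take a real partition $\sum\chi_i^2=1$ subordinate to charts in which $dx$ is the Lebesgue measure. For $\rho=(x,\xi)$ in the $i$th chart, let
\[
\phi_\rho(x')=(\pi h)^{-n/4}e^{(i(x'-x)\cdot\xi-|x'-x|^2/2)/h},\qquad\psi_\rho=\Pi(\chi_i\phi_\rho).
\]
We restrict $\rho$ to a product $\Omega_i$ of two balls that contains a neighborhood of the part of the microsupport of $\Pi$ above ${\rm supp}\,\chi_i$. Let $\Omega$ be the disjoint union of the $\Omega_i$, and for a function $f$ on $T^*X$ put $T_f=N\int_\Omega f\,\psi_\rho\psi_\rho^*\,d\rho$. For symbols $c,c_1,\dots,c_j$ in a bounded subset of ${\cal S}$, the usual computations with Gaussian states give
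\begin{gather}
T_1=1+\cO(h^\infty),\quad T_c=[c]+\cO(h),\quad[c_1][c_2]=[c_1c_2]+\cO(h),\label{re.1}\\
\prod_{i=1}^j([c_i]-c_i(\rho))\psi_\rho=\cO(h^{j/2}),\qquad(([c]-c(\rho))\psi_\rho|\psi_\rho)=\cO(h).\label{re.2}
\end{gather}
Here $\Pi$ is harmless, since it commutes with $\Op(c)$ modulo $\cO(h^\infty)$. Moreover, if ${\rm supp}\,f\subset{\cal K}$ and $\rho'\in{\cal K}$, then for every $j$,
\begin{gather}
\int_\Omega f\|\psi_\rho\|^2d\rho=\int_{T^*X}f+\cO(h\|f\|_{L^1}),\label{re.3}\\
|(\psi_\rho|\psi_{\rho'})|\le C_j(1+h^{-1/2}\dist(\rho,\rho'))^{-j}.\label{re.4}
\end{gather}

\begin{proof}[Proof of Proposition \ref{re1}]
Let $d\nu_\rho(\sigma)$ be the spectral measure of $[a]^*[a]$ in the state $\psi_\rho$. Put $a_h=h+|a(\rho)|^2$ and $x=(h+\sigma)/a_h$. By (\ref{re.2}),
\[
\int(x-1)\,d\nu_\rho=\cO(h/a_h),\qquad\int(x-1)^{2j}d\nu_\rho=\cO((h/a_h)^j),\quad j=1,2 .
\]
Thus $\nu_\rho(x\le\frac12)=\cO(h^2/a_h^2)$. Since $|\ln x-(x-1)|\le C(x-1)^2+\ln(a_h/h)1_{x\le1/2}$, we obtain
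\[
\int\ln x\,d\nu_\rho=\cO(h/a_h),\qquad\int\Big(\frac h{h+\sigma}\Big)^jd\nu_\rho=\cO((h/a_h)^j),\quad j=1,2 .
\]
Corresponding singular values $s$ of $[a]$ and $s'$ of $M'$ satisfy $s'=s+\cO(h)$ and $s'\ge h$. Hence
\[
|\ln s'-\tfrac12\ln(h+s^2)|\le\frac{Ch}{h+s^2}+C|\ln h|\Big(\frac h{h+s^2}\Big)^2 .
\]
Computing traces with $T_1=1+\cO(h^\infty)$ and using (\ref{re.3}), we find
\begin{equation}\label{re.5}
k\le CN\int_\Omega\frac{h^2}{a_h^2},\qquad|U-\Phi|\le CN\int_\Omega\Big(\ln\Big(1+\frac h{|a|^2}\Big)+|\ln h|\frac{h^2}{a_h^2}\Big).
\end{equation}
On the curve, $|a|\ge c\min(1,|r-\gamma(F)|+|\theta-F|)$. Integrate first in $(r,\theta)$. The claim follows because the integrals of $h^2/(h+|\zeta|^2)^2$ and $\ln(1+h/|\zeta|^2)$ over the unit disc are $\cO(h)$ and $\cO(h|\ln h|)$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{re2}]
Let $\beta_1$ be smooth and non-decreasing, equal to $r$ for $|r|\le t_*+1$ and locally constant for $|r|\ge t_*+2$. Let $\beta_2\ge0$ be smooth, equal to 1 for $|r|\le t_*+1$ and positive exactly for $|r|<t_*+2$. Put
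\[
\kappa=\beta_2(r)(F-\theta),\qquad b=\beta_1(r)+i\kappa\in{\cal S},\qquad b_+=\beta_1(r)+i|\kappa| .
\]
Let $b_\infty\ge t_*+1$ be the value of $b$ outside ${\cal K}$. Since $b-t=\ln p-w$ for $|r|\le t_*+1$, we have $a=a_0(b-t)/(b_\infty-t)$, where $a_0^{\pm1}$ are bounded in ${\cal S}$ and equal to 1 outside ${\cal K}$. Therefore
\begin{equation}\label{re.6}
M'=(b_\infty-t)^{-1}[a_0]([b]-t+S_t),\qquad\|S_t\|\le Ch,
\end{equation}
and the last factor has an inverse of norm $\cO(1/h)$. The proof of (\ref{re.5}), applied to $a_0$, gives $\ln|\det[a_0]|=N\int\ln|a_0|+\cO(hN)$. We shall compare $[b]$ with the dissipative operator
\[
B=[\Re b]+i(T_{|\kappa|}+h).
\]

\emph{Step 1: a unitary reduction.} Write $\equiv$ for equality modulo trace norm $\cO(hN)$. By Proposition \ref{vo1}, $\varsigma=\sgn\kappa$ has total variation $\cO(1)$. We have
\[
(hD_{x'}-\xi)\phi_\rho=i(x'-x)\phi_\rho,\qquad h(\partial_x-i\partial_\xi)(\phi_\rho\phi_\rho^*)=2(x'-x)\phi_\rho\phi_\rho^* .
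\]
Taylor expansion of $c\in{\cal S}$ at $\rho$ therefore gives, in trace norm,
\[
([c]-c(\rho))\psi_\rho\psi_\rho^*=\tfrac h2(c'_x+ic'_\xi)\cdot(\partial_x-i\partial_\xi)(\psi_\rho\psi_\rho^*)+\cO(h).
\]
Integrating by parts against $\varsigma$, and taking adjoints, we get $[c]T_\varsigma\equiv T_{c\varsigma}\equiv T_\varsigma[c]$. In particular, $T_\varsigma[\kappa]\equiv T_{|\kappa|}$.

If $\varsigma(\rho)\ne\varsigma(\rho')$, then $|\kappa(\rho')|\le C\dist(\rho,\rho')$. Also, the integral of $|\varsigma(\rho)-\varsigma(\rho')|$ over $\dist(\rho,\rho')\le R$ is $\cO(R^{2n+1})$. By (\ref{re.4}),
\[
\|T_\varsigma T_{|\kappa|}-T_1T_\kappa\|_{\rm tr}\le N^2\!\iint|\varsigma(\rho)-\varsigma(\rho')|\,|\kappa(\rho')|\,|(\psi_\rho|\psi_{\rho'})|\le CN^2h^{n+1}.
\]
Hence $(1-T_\varsigma^2)[\kappa]\equiv0$. It follows that $\cos(\frac\pi2T_\varsigma)[\kappa]\equiv0$ and $\sin(\frac\pi2T_\varsigma)[\kappa]\equiv T_{|\kappa|}$. Let $\vartheta=\frac\pi4(1-T_\varsigma)$. The entries of the unitary matrix
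\[
{\cal U}=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}
\]
commute with $[\Re b]$ and $[\kappa]$ modulo $\equiv$. Multiplying out, we find
\[
{\cal U}([b]\oplus[b]^*){\cal U}^*={\cal B}+V,\qquad{\cal B}=B\oplus B^*,\qquad\|V\|_{\rm tr}\le ChN .
\]

\emph{Step 2: removing $V$.} For any matrix $Y$, let ${\cal T}=Y^*(B-t)^{-1}Y$. As $\Im{\cal T}\le0$, we have $(1+i{\cal T})^*(1+i{\cal T})\ge1+{\cal T}^*{\cal T}$. Also,
\[
\det(1+i{\cal T})=\det(B+iYY^*-t)/\det(B-t).
\]
The eigenvalues of $B$ and $B+iYY^*$ lie in the upper half-plane, and $\int_{-R}^R\ln|1-\zeta/t|\,dt\to\pi|\Im\zeta|$ as $R\to\infty$. Thus $\int_{\bf R}\ln|\det(1+i{\cal T})|\,dt=\pi\|Y\|_{\rm HS}^2$. Rescaling $Y$, we see that the number of singular values $\ge\tau$ of ${\cal T}$ has integral at most $C\|Y\|^2_{\rm HS}/\tau$.

Write $V=V_1V_2$ with $\|V_j\|_{\rm HS}^2=\|V\|_{\rm tr}$. With a large constant $C'$, set
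\[
Y_1=(V_1,\ \sqrt{C'h}),\qquad Y_2=\binom{V_2}{\sqrt{C'h}},\qquad{\cal F}=Y_2({\cal B}-t)^{-1}Y_1 .
\]
Then ${\cal F}$ is a sum of two terms, each a corner of a matrix ${\cal T}$ or ${\cal T}^*$ with $\|Y\|_{\rm HS}^2=\cO(hN)$. So the number ${\sf n}(t,\tau)$ of its singular values $\ge\tau$ satisfies
\begin{equation}\label{re.7}
\int{\sf n}(t,\tau)\,dt\le ChN/\tau .
\end{equation}
If $\|S\|\le C'h$, then conjugation by ${\cal U}$ turns $([b]-t+S)\oplus([b]-t+S)^*$ into ${\cal B}-t+Y_1\Xi Y_2$, with $\|\Xi\|\le1$.

First let $S$ be the error in the analogue of (\ref{re.6}) where the $k$ small singular values of $M$ are replaced by zero. Then $1+\Xi{\cal F}$ has a kernel of dimension at least $k$. Thus $k\le{\sf n}(t,1)$, which proves the first assertion.

Next take $S=S_t$. Both $1+\Xi{\cal F}$ and its inverse $1-\Xi Y_2({\cal B}-t+Y_1\Xi Y_2)^{-1}Y_1$ have norm at most $h^{-C}$. The $j$th largest singular value of $1+\Xi{\cal F}$ is at most $1+s_j({\cal F})$, and the $j$th smallest is at least $1-s_j({\cal F})$. Consequently,
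\begin{align*}
2\Big|\ln\Big|\frac{\det([b]-t+S_t)}{\det(B-t)}\Big|\Big|&=\big|\ln|\det(1+\Xi{\cal F})|\big|\\
&\le C|\ln h|\,{\sf n}(t,\tfrac12)+ChN+2\int_h^{1/2}{\sf n}(t,\tau)\,d\tau .
\end{align*}
By (\ref{re.7}), the integral in $t$ is $\cO(hN|\ln h|)$.

\emph{Step 3: the dissipative determinant.} For $\Im\zeta\le0$, $|\Re\zeta|\le t_*$, let
\[
{\cal W}(\zeta)=\ln\det\frac{B-\zeta}{b_\infty-\zeta}-N\int_{T^*X}\ln\frac{b_+-\zeta}{b_\infty-\zeta},
\]
with the branches vanishing at $-i\infty$. This function is continuous, and holomorphic in the interior. Since $|b_+-t|=|b-t|$, it remains to prove $\int_I{\cal W}\,dt=\cO(hN|\ln h|)$.

Put $B_\rho=B-b_+(\rho)$. By (\ref{re.2}) and (\ref{re.4}), both $B_\rho\psi_\rho$ and $B_\rho^*\psi_\rho$ are $\cO(h^{1/2})$. The function $((T_{|\kappa|}-|\kappa(\rho)|)\psi_\rho|\psi_\rho)$ is at least $-Ch$, because $T_{|\kappa|}\ge\pm T_\kappa$. Its integral is $\cO(h^\infty)$, because $T_1=1+\cO(h^\infty)$. Therefore $\int_\Omega|(B_\rho\psi_\rho|\psi_\rho)|\,d\rho\le Ch$. Now use
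\[
(B-\zeta)^{-1}=\frac1{b_+(\rho)-\zeta}-\frac{B_\rho-B_\rho(B-\zeta)^{-1}B_\rho}{(b_+(\rho)-\zeta)^2}.
\]
With $\tau=-\Im\zeta$, we have $\|(B-\zeta)^{-1}\|\le1/\tau$, and integration in $r$ gives $\int_\Omega|b_+-\zeta|^{-2}\le C/\tau$. Taking the trace and using (\ref{re.3}), we get $|{\cal W}'|\le ChN/\tau^2$. Hence $|{\cal W}|\le ChN/\tau$. For $0\le\tau\le h$ we use instead $|{\cal W}|\le CN|\ln h|$, which follows from $\Im B\ge h$. Cauchy's theorem on the rectangle $I-i[0,1]$ completes the proof.
\end{proof}

\section{Lower bounds for the perturbed determinant}

Let $\cH$ be the Cameron--Martin space of $q$, with $\|v\|_\cH^2=\sum|(v|e_j)|^2/\sigma_j^2$. We fix $w$ such that $d(0)\ne0$. For each $h$ this excludes only finitely many points. We may assume $k\ge1$, since otherwise $d=1$.

\begin{prop}\label{lo1}
Under (a) or (b), there is a $v$ with $\|v\|_\cH\le1$ and $|d(h^mv)|\ge e^{-CkL}$.
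\end{prop}

We shall use the crude bound $\|e_j\|_\infty\le C\mu_j^n$.

\subsection{The symmetric case}

By concavity, $\ell(C_2/h)\le C_2L$ for $C_2\ge1$. Case (b) therefore follows from the next lemma, with $\delta=e^{-CL}$ and $C$ large. The last part of the lemma is needed only for Theorem \ref{in2}.

\begin{lemma}\label{lo2}
Let $P^t=P$. There is a $C_2$ such that for $0<\delta\le h^{C_2}$ one can find
\[
Q=\sum_{\mu_j\le C_2/h}c_je_j,\qquad\sum|c_j|\le h^{-2n}\delta,
\]
with $|d(Q)|\ge\delta^k$. We may replace $e_j$ by $\chi e_j$ if $\partial^\alpha\chi=\cO(h^{-|\alpha|})$ for all $\alpha$ and
\begin{equation}\label{lo.1}
\|(1-\chi)v\|\le\cO(h^\infty)\|v\|+Ch^{-1}\|(A+Q)v\|
\end{equation}
for all $v\in H^m$ and $\|Q\|_\infty\le h^2$.
\end{lemma}

\begin{proof}
Suppose that $Q$ has the stated form and $0<|d(Q)|<\delta^k$. For large $C_2$ we have $\|Q\|_\infty\le h^2$, and (\ref{sc.2}) gives $\Lambda:=\|G_Q\|\ge|d(Q)|^{-1/k}\ge h^{-C_2}$.

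The operator $H=G_Q-E_Q$ has rank at most $k$, and $H-H^t=\cO(1/h)$ since $G_Q^t=G_Q$. We have $\partial_v\ln d=\tr(Hv)$. For potentials $v,v'=\cO(h^{-n})$, a second differentiation gives
\begin{align}
-\partial_v\partial_{v'}\ln d&=\tr(Hv'Hv)+\cO(h^{-C}\Lambda)\nonumber\\
&=\iint H(x,x')^2v(x)v'(x')\,dx\,dx'+\cO(h^{-C}\Lambda).\label{lo.2}
\end{align}
By elliptic regularity, the kernels of $(A+Q)H=W_1E_Q$ and $H(A+Q)=E_QW_1$ are bounded by $h^{-C}$. These exponents $C$ do not depend on $C_2$. Apply the elliptic estimate $\|h\nabla f\|_{L^4}\le C(\|h^mPf\|_{L^4}+\|f\|_{L^4})$ to the kernel $H$ in each variable. Since $\|H\|_{L^4}\ge c\Lambda$, we get $\|h\nabla H\|_{L^4}\le C\|H\|_{L^4}$. For the pointwise square this yields
\[
\|h\nabla(H^2)\|_{L^2}\le C\|H^2\|_{L^2},\qquad\|H^2\|_{L^2}\ge c\Lambda^2 .
\]
If $C_2$ is large, at least half of $\|H^2\|_{L^2}^2$ is thus carried by the $\cO(h^{-2n})$ basis vectors $\bar e_i\otimes\bar e_j$ with $\mu_i,\mu_j\le C_2/h$. By (\ref{lo.2}) and polarization, some $v=e_i\pm e_j$ of this type satisfies $|\partial_v^2\ln d|\ge ch^n\Lambda^2$. Under (\ref{lo.1}), both $(1-\chi)H$ and $H(1-\chi)$ are $\cO(h^\infty\Lambda+1/h)$, so the same holds for $\chi v$.

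If $|d(Q+\zeta v)|\le2|d(Q)|$ for $|\zeta|\le R$, Cauchy's inequalities give $|\partial_v^2\ln d|\le8/R^2$. Hence $|d|$ is at least doubled by a suitable step with $|\zeta|\le Ch^{-n/2}|d(Q)|^{1/k}$. Start at $Q=0$ and repeat until $|d|\ge\delta^k$. At every stage, the total size of the steps is at most $Ch^{-n/2}\delta\sum_{i\ge0}2^{-i/k}\le h^{-2n}\delta$, so the iteration is legitimate.
\end{proof}

\subsection{The non-symmetric case}\label{ns}

For an operator $B$, let $\bar Bv=\overline{B\bar v}$, and write ${\bf B}=B\oplus\bar B$ in bold. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The operator ${\bf A}$ is easily made invertible by adding a multiple of $J$. The following lemma lets us return from this matrix potential to a scalar one.

\begin{lemma}\label{lo3}
Let $G$ be a $\nu\times\nu$ matrix. Let $Q_*$ maximize $|\det(1+GQ)|$ among the diagonal matrices with $\|Q\|\le\tau$. Then
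\[
|\det(1+{\bf G}({\bf Q}_*+\zeta J))|\le e\,|\det(1+GQ_*)|^2\quad\hbox{for }|\zeta|\le\tau/(12\nu^{5/2}).
\]
\end{lemma}

\begin{proof}
The polynomial $\det(1+GQ)$ has degree at most $\nu$, so its maximum modulus grows by at most a factor $e$ when $\tau$ is replaced by $(1+1/\nu)\tau$. By Schwarz's lemma it has no zero within distance $\tau/(4\nu)$ of $Q_*$. Thus, with $G_*=(1+GQ_*)^{-1}G$, the matrix $1+QG_*$ is invertible for diagonal $Q$ with $\|Q\|\le\tau/(4\nu)$.

Let $(v_1,v_2)$ be an eigenvector of $J{\bf G}_*$ with eigenvalue $\mu\ne0$. The ${\bf C}^2$-valued function $f=(v_1,\bar v_2)$ satisfies $G_*f=(-\mu v_2,\bar\mu\bar v_1)$. So $|G_*f|=|\mu||f|$ at each of the $\nu$ sites. For a random unit vector $c\in{\bf C}^2$ and a fixed unit vector $c'$, the variable $|c\cdot c'|^2$ is uniform on $[0,1]$. Hence, for some $c$, the function $v=c\cdot f$ satisfies $|G_*v|\ge|G_*f|/\sqrt{2\nu}$ at every site. Then $0\ne v=-QG_*v$ for a diagonal $Q$ with $\|Q\|\le\sqrt{2\nu}/|\mu|$. It follows that $|\mu|\le6\nu^{3/2}/\tau$. For $\zeta$ as stated we get $|\det(1+\zeta{\bf G}_*J)|\le(1+1/(2\nu))^{2\nu}\le e$, which is the claim.
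\end{proof}

\begin{proof}[Proof of Proposition \ref{lo1} in case (a)]
Put $\alpha=ER_-$, $\beta=R_+E$ and $Z_0=Z(0)$. Then $\|\alpha\|\le C$, $\|\beta\|\le C/\eta$ and
\begin{equation}\label{lo.3}
Z(Q)=Z_0+\beta Q(1+EQ)^{-1}\alpha,\qquad G:=G_0=E+\alpha Z_0^{-1}\beta .
\end{equation}
Let ${\bf Z}(\cdot)$ be given by the same formula with the doubled operators and a $2\times2$ matrix potential.

\emph{Step 1: a good matrix potential.} For $\zeta>0$,
\[
\begin{pmatrix}A&\zeta\\-\zeta&A^*\end{pmatrix}=J\begin{pmatrix}\zeta&-A^*\\A&\zeta\end{pmatrix},
\]
and the last matrix is $\zeta$ plus a skew-adjoint operator. By ellipticity, the inverse is $\cO(1/\zeta):L^2\to H_h^m$ when $\zeta\le1$. Since $m$ is even, $\bar P-P^*$ has order at most $m-1$, so $\bar A-A^*=\cO(h):H_h^m\to L^2$. Put $\zeta_0=\eta/(8C_1)$, and fix $C_0$ so large that this error can be absorbed at $\zeta=\zeta_0$. Then $\|({\bf A}+\zeta_0J)^{-1}\|\le C/\eta$, and the doubled form of (\ref{sc.1}) gives
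\begin{equation}\label{lo.4}
\|{\bf Z}(\zeta_0J)^{-1}\|\le C .
\end{equation}

\emph{Step 2: discretization.} With $W_2=W-W_1$ we have
\[
E=\widetilde A^{-1}+\widetilde A^{-1}(W_2+W_2EW_2)\widetilde A^{-1}.
\]
The kernels of the last term, of $\alpha$ and of $\beta$ are smooth, with each derivative bounded by a power of $1/h$. Hence, off the diagonal,
\[
|\nabla^iE(x,x')|\le h^{-C(i)}\dist(x,x')^{1-n-i}.
\]
Take a maximal $\varrho$-separated set $\{x_1^0,\dots,x_\nu^0\}\subset X$ and its Voronoi cells $X_i$. Define $\hat\alpha,\hat\beta,\hat E$ by freezing the kernels at these points on the corresponding cells, with $\hat E=0$ on $X_i\times X_i$. By Schur's test, the errors have norm at most $h^{-C}\varrho^{1/2}$. Choose $\varrho$ to be a fixed power of $h$ such that the errors are at most $h$ and $\nu\ge1/h$.

We identify step functions with ${\bf C}^\nu$, so that step potentials become diagonal matrices. Define $\hat Z$ and $\hat G$ by (\ref{lo.3}) with hats, keeping $Z_0$. Then
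\begin{equation}\label{lo.5}
{\cal D}(Q):=d(0)\det(1+\hat GQ)=\det\hat Z(Q)\,\det(1+\hat EQ),
\end{equation}
and the same identity holds for the doubled operators, with $|d(0)|^2$ in place of $d(0)$.

Apply Lemma \ref{lo3} to $\hat G$ with $\tau=h^2/\nu$. The function $\det\hat{\bf Z}({\bf Q}_*+\zeta J)$ is holomorphic and bounded by $C^k$ for $|\zeta|\le2\zeta_0$. At $\zeta_0$ the matrix differs from the one in (\ref{lo.4}) by $\cO(h)$, so its determinant has modulus at least $C^{-k}$. By the three circles theorem, the modulus is at least $h^{Ck}$ somewhere on $|\zeta|=\tau/(12\nu^{5/2})$. There, $|\det(1+\hat{\bf E}({\bf Q}_*+\zeta J))|\ge1/2$. The lemma gives $|{\cal D}(Q_*)|\ge h^{Ck}$.

On the other hand, (\ref{lo.5}) gives $|{\cal D}(Q)|\le C^k$ for $\|Q\|\le\tau/h$. So the homogeneous part of degree $j$ of ${\cal D}$ is at most $C^kh^j$ at $Q_*$. Some part of degree $j\le Ck$ is therefore at least $h^{Ck}$, with a new $C$. Its coefficients are the principal minors of $\hat G$ of size $j$, multiplied by $d(0)$. If $j=0$, we take $v=0$. Otherwise, after relabelling the points,
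\begin{equation}\label{lo.6}
|\Psi(x_1^0,\dots,x_j^0)|\ge h^{Ck},\qquad\Psi(x_1,\dots,x_j):=d(0)\det G^\circ .
\end{equation}
Here $E^\circ$ is the $j\times j$ matrix with entries $E(x_i,x_{i'})$ off the diagonal and 0 on it, and $G^\circ_{ii'}=E^\circ_{ii'}+\alpha(x_i)Z_0^{-1}\beta(x_{i'})$.

\emph{Step 3: return to smooth potentials.} Let $B_i$ be the ball of radius $\varrho/4$ about $x_i^0$. By the Schur complement formula,
\[
\Psi=\det\begin{pmatrix}E^\circ&-(\alpha(x_i))_i\\(\beta(x_i))_i&Z_0\end{pmatrix}.
\]
The matrix has size $\cO(k)$, and each variable occurs in only one row and one column. Hence, for each fixed $s'$,
\begin{equation}\label{lo.7}
|\nabla_{x_1}^{i_1}\cdots\nabla_{x_j}^{i_j}\Psi|\le h^{-C(s')k}\quad\hbox{on }B_1\times\dots\times B_j,\quad i_1,\dots,i_j\le s' .
\end{equation}

Let $Q=\sum t_iv_i$ with $v_i\in C_0^\infty(B_i)$. For $K=E^\circ$ or $G^\circ$, let $K_S$ denote the principal submatrices, and put
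\[
\Xi_K(t)=\sum_{S\subset\{1,\dots,j\}}\int\det K_S\prod_{i\in S}t_iv_i(x_i)\,dx_i .
\]
For small $t$, (\ref{lo.3}) gives
\[
\ln\frac{d(Q)}{d(0)}=\sum_{l\ge1}\frac{(-1)^{l-1}}l\tr((GQ)^l-(EQ)^l).
\]
Modulo $t_1^2,\dots,t_j^2$, only cycles through distinct balls remain. Their traces are the integrals of the corresponding cyclic products of entries of $G^\circ$, minus those of $E^\circ$. Exponentiating, and decomposing permutations into cycles, we obtain
\begin{equation}\label{lo.8}
d(Q)\,\Xi_{E^\circ}(t)=d(0)\,\Xi_{G^\circ}(t)\quad\hbox{modulo }t_1^2,\dots,t_j^2 .
\end{equation}

Let ${\cal M}=\sup_{\|v\|_\cH\le1}|d(h^mv)|$. By (a), $\|v\|_\cH\le C\|v\|_{H^s}$ for some even integer $s$. By Cauchy's inequalities, the coefficient of $\prod_St_i$ in $d(Q)$ is at most ${\cal M}\prod_S(h^{-C}\|v_i\|_{H^s})$. The coefficients of $\Xi_{E^\circ}$ obey the same bound without ${\cal M}$. Comparing the coefficients of $t_1\cdots t_j$ in (\ref{lo.8}), we get
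\[
\Big|\int\Psi\prod v_i(x_i)\,dx_i\Big|\le{\cal M}h^{-Ck}\prod\|v_i\|_{H^s}.
\]
Multiply $\Psi$ by a product of cutoffs at scale $\varrho$, supported in the $B_i$ and equal to 1 at their centers. Expand the result in the basis $e_{l_1}\otimes\dots\otimes e_{l_j}$. By the last estimate, the coefficients are at most ${\cal M}h^{-Ck}\prod\mu_{l_i}^s$. By (\ref{lo.7}), they are also at most $h^{-Ck}\prod\mu_{l_i}^{-s-4n-2}$. Take the geometric mean and sum the series:
\[
|\Psi(x_1^0,\dots,x_j^0)|\le{\cal M}^{1/2}h^{-Ck}\Big(C\sum_l\mu_l^{-n-1}\Big)^j .
\]
The sum converges, so (\ref{lo.6}) gives ${\cal M}\ge h^{Ck}$.
\end{proof}

\subsection{From one potential to most potentials}

We recall two facts on a centered Gaussian element $q$ of $C(X)$ with Cameron--Martin space $\cH$; see \cite[Chapter 2]{Bog}. First, $\|v\|_\infty\le C\|v\|_\cH$. Second, by the Cameron--Martin formula and Cauchy--Schwarz,
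\begin{equation}\label{lo.9}
{\bf P}(q\in{\cal A})^2\le C\,{\bf P}(q+v\in{\cal A})\quad\hbox{if }\|v\|_\cH\le2 .
\end{equation}

\begin{prop}\label{lo4}
Let $q$ be such an element, with a law invariant under multiplication by unimodular constants. Let $|\ln h|\le L'\le1/h$, and assume that $|d(h^mv)|\ge e^{-CkL'}$ for some $v$ with $\|v\|_\cH\le1$. Then
\begin{equation}\label{lo.10}
|u-U|\le C'(kL'+hN|\ln h|)+{\cal Y},
\end{equation}
where ${\cal Y}\ge0$ and the expectation of ${\cal Y}1_{\|q\|_\infty\le|\ln h|}$ is at most $h^5$.
\end{prop}

\begin{proof}
Fix $q$ with $\|q\|_\infty\le2|\ln h|$, and put $q_\zeta=\zeta q+(1-\zeta)v$. The function $f(\zeta)=d(h^mq_\zeta)$ is holomorphic and bounded by $C^k$ for $|\zeta|\le h^{-1/2}$, and $|f(0)|\ge e^{-CkL'}$. By Jensen's formula it has $n_0\le CkL'/|\ln h|$ zeros $\zeta_i$ in $|\zeta|\le2$.

Write $f=f_1\prod(\zeta-\zeta_i)$. The maximum principle gives $|f_1|\le C^k$ for $|\zeta|\le3$. Harnack's inequality then gives $\ln|f_1|\ge-CkL'$ on the unit circle. If $n_0\ge1$, the integral of $\prod|\zeta-\zeta_i|^{-1/(2n_0)}$ over that circle is bounded, by H\"older's inequality. Thus, for $\tau\ge1$,
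\[
\ln|f(\zeta)|\ge-CkL'(1+\tau/|\ln h|)
\]
outside a subset of the circle of length $\cO(e^{-2\tau})$.

Let ${\cal A}$ be the set of potentials $q'$ with $\|q'\|_\infty\le|\ln h|$ for which $\ln|d(h^mq')|$ violates this bound. If $|\zeta|=1$ and $q_\zeta\in{\cal A}$, then $\|q\|_\infty\le2|\ln h|$. By rotation invariance and (\ref{lo.9}), ${\bf P}(q\in{\cal A})^2\le C{\bf P}(q_\zeta\in{\cal A})$. Averaging in $\zeta$ gives ${\bf P}(q\in{\cal A})\le Ce^{-\tau}$. Integrate this tail over $\tau\ge(n+7)|\ln h|$, and use (\ref{sc.2}) and (\ref{sc.3}).
\end{proof}

\section{End of the proof}\label{en}

We prove Theorem \ref{in1}, taking $h=2^{-j}$. By Propositions \ref{lo1} and \ref{lo4}, (\ref{lo.10}) holds with $L'=L$ for almost every $w$. We take ${\cal Y}$ minimal, so that it is measurable. Let $dw=dt\,d\theta$. Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all small dyadic $h$,
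\begin{equation}\label{en.1}
\|q\|_\infty\le|\ln h|,\qquad\int{\cal Y}\,dw\le h^4 .
\end{equation}
The rest of the argument is deterministic.

Let $e^{w_i}$ be the eigenvalues of $h^m(P+q)$. For $f$ smooth and compactly supported in the interior of the $w$-rectangle,
\begin{equation}\label{en.2}
\sum_if(w_i)-N\int_{T^*X}f(\ln p)=\frac1{2\pi}\int\Delta f\,(u-\Phi)\,dw .
\end{equation}
Choose $\theta_*$ with $\max|F|<\theta_*<\pi$. By ellipticity with a parameter, only finitely many eigenvalues of $P+q$ have an argument of modulus at least $\theta_*$. Adding $\pm\theta_*$ to $\Theta$, we may assume that $|\theta_1|,|\theta_2|\le\theta_*$. Consider the region
\[
\Sigma=\{\theta_1\le\theta\le\theta_2,\ 0<t-\ln g(\theta)\le s\},\qquad0\le s\le m\ln2 .
\]
Put $y=\epsilon^{N_0/(N_0+1)}$ and $\delta=\epsilon^{1/2}$, so that $h\le y\le\delta$. Let $\gamma$ be a mollification of $\ln g$ at scale $\delta$, so that $\gamma'=\cO(1)$ and $\gamma''=\cO(1/\delta)$.

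We enclose $1_\Sigma$ between two functions of the form $f=f_1(\theta)f_2(t-\gamma(\theta))$. Here $f_1$ is an indicator of an interval smoothed at scale $y$ near $\theta_1,\theta_2$, and $f_2$ is one smoothed at scale $\delta$ near $0,s$. The lower function is zero if $\Sigma$ is too thin. By Proposition \ref{vo1}, the two integrals $\int f(\ln p)$ differ by $\cO(y^{1/N_0}+\delta)$. We have
\[
\Delta f=\big(f_1''f_2-2\gamma'f_1'f_2'\big)+f_1\big((1+\gamma'^2)f_2''-\gamma''f_2'\big).
\]
Both terms are $\cO(h^{-2})$, so the contribution of ${\cal Y}$ to (\ref{en.2}) is negligible.

The first term vanishes unless $\theta$ is near $\Theta$. As a function of $t$, it has compact support and total variation $\cO(|f_1''|+|f_1'|/\delta)$. It is therefore a superposition of indicators of intervals with this total weight. By Proposition \ref{re2} and (\ref{lo.10}), it contributes $\cO(\epsilon N(1/y+1/\delta))$.

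We integrate the second term first along the curves $t-\gamma(\theta)={\rm const}$. By Proposition \ref{re1} and (\ref{lo.10}), it contributes $\cO(\epsilon N/\delta)$. Altogether,
\[
\big|\#\{w_i\in\Sigma\}-N\vol\{\ln p\in\Sigma\}\big|\le CN\Big(\frac\epsilon y+y^{1/N_0}+\delta\Big)\le Ch^{-n}(h\ell(1/h))^{\frac1{N_0+1}},
\]
uniformly in $\theta_1,\theta_2,g,s$.

Finally, cut $\Gamma$ along the curves of modulus $2^{jm}g(\theta)$. A bounded part contributes $C(\omega)$, and each remaining piece is a dilate of some $e^\Sigma$. Since $\ell$ is increasing and $n>1/(N_0+1)$, the errors for $2^{jm}\le\lambda$ add up to $\cO({\cal E}(\lambda))$. This proves Theorem \ref{in1}.\hfill$\Box$

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{in2}]
Write $x=(s,x')$ and put
\[
b(s)=1-i\sin^{N_0}s,\qquad P_0=-b^{-1/2}\Delta\,b^{-1/2}.
\]
Then $F=\arctan(\sin^{N_0}s)$, so ${\cal P}(\theta,N_0)$ holds on $\Theta$. We use the preceding notation for $P_0$, and note that
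\[
b^{1/2}(A+Q)b^{1/2}=-h^2\Delta-zb+bQ,\qquad\Im(zb)=|zb|\sin(\theta-F).
\]
Replace $\ell$ by a multiple so that $\ell(\mu)\ge C_3\ln(1+\mu)$ with $C_3$ large, and take $\sigma_j=e^{-\ell(\mu_j)}$, $j\in{\bf Z}^n$. Almost surely,
\begin{equation}\label{sh.1}
\sum_j|\widehat{bq}(j)|\,e^{\ell(|j|)/2}<\infty .
\end{equation}
Let $y=c_0\epsilon^{N_0/(N_0+1)}$ with a small constant $c_0$, and $\varrho=y^{1/N_0}$. Thus $y\varrho$ is a small fixed multiple of $\epsilon$. Let $0\le t\le1$.

The operator in the theorem will be $P=P_0+V$, with a smooth $V$ supported in $\{\sin s\le0\}$. We treat $V$ as part of the random potential, so that $u=\ln|D(h^2(q+V))|$. We shall show that $u-U$ drops by a multiple of $\epsilon N$ between $\theta=-y$ and $\theta=y$.

\emph{Step 1: the range $-2y\le\theta\le-y$.} If $N_0$ is even, take $V=0$ and $L'=|\ln h|$. Then $\Im(-zb)\ge cy$ everywhere, so $\|G_{h^2q}\|\le C/y$. By (\ref{sc.2}) and (\ref{sc.3}), the estimate (\ref{lo.10}) holds with ${\cal Y}=0$ and a constant independent of $C_3$.

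If $N_0$ is odd, let $\chi_h$ be a fixed smooth function of $F/y$, equal to 1 for $F\le-y/4$ and to 0 for $F\ge0$. We check (\ref{lo.1}) for $\chi_h$. Let $\varphi=\exp(c_1L\tilde\chi(F/y))-1$, where $\tilde\chi$ increases from 0 to 1 on $[-\frac12,-\frac14]$ and is constant on either side. Then $h|\varphi'|\le c_2y(\varphi+1)$, with $c_2$ as small as we like if $c_1$ is small. Also $\Im(-zb)\ge cy$ on the support of $\varphi$.

Let $f=(-h^2\Delta-zb+bQ)v$ with $\|Q\|_\infty\le h^2$, and put $S=\|\varphi v\|+\|v\|+\|\varphi f\|$. The real and imaginary parts of $(f|\varphi^2v)$ give, in turn,
\[
\|\varphi h\nabla v\|\le CS,\qquad cy\|\varphi v\|^2\le\|\varphi f\|\|\varphi v\|+Cc_2yS^2 .
\]
So $\|\varphi v\|\le C\|v\|+Cy^{-1}\|\varphi f\|$. Dividing by $\max\varphi$ gives (\ref{lo.1}), because $L/|\ln h|\to\infty$.

Now put $L'=(L|\ln h|)^{1/2}$ and
\[
V=\sum_he^{-L'}\chi_h\sum_{\mu_j\le C_2/h}\gamma_{h,j}e_j ,
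\]
where $h$ runs over the small dyadic numbers and the $\gamma_{h,j}$ are new independent standard complex Gaussian variables. Since $e^{-L'}=\cO(h^\infty)$, $V$ is almost surely smooth. Apply Lemma \ref{lo2} with $\delta=e^{-2L'}$, and Proposition \ref{lo4} to $q+V$. This gives (\ref{lo.10}) with the present $L'=o(L)$.

In both cases (\ref{lo.10}) also holds with $L$ on the whole rectangle, and we may assume (\ref{en.1}) for both error terms.

\emph{Step 2: the range $y\le\theta\le2y$.} We construct many accurate quasimodes. Let $s_0\asymp\varrho$ be the small positive solution of $F(s_0)=\theta$. Let $q_0$ be the part of $bq$ with frequencies $|j|\le1/h$. For these frequencies, concavity gives $\ell(|j|)\ge\epsilon|j|$. By (\ref{sh.1}), $\|bq-q_0\|_\infty=\cO(e^{-L/2})$. Moreover, for $|\Im s|\le\epsilon/4$, multiplication by $q_0(s,\cdot)$ is uniformly bounded both in the $L^2_{x'}$ norm and in the norm $\|v\|_*=\|e^{\epsilon|D'|/4}v\|$. The operator estimates below hold in both norms.

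Let $\Pi'=1_{|hD'|\le1/2}$. On its range, put $\Xi(s)=(zb(s)-|hD'|^2)^{1/2}$, with $\Re\Xi\asymp1$. A solution of $hD_s\psi=-(\Xi+R_1+R_2)\psi$, where $R_1=\frac12\Xi^{-1}hD_s\Xi$, satisfies
\begin{equation}\label{sh.2}
(-h^2\Delta-zb+h^2\Pi'q_0)\psi=0,
\end{equation}
provided that
\[
hD_sR_2=\Xi R_2+R_2\Xi+(R_1+R_2)^2-hD_sR_1+h^2\Pi'q_0\Pi' .
\]
We solve this holomorphic equation in the triangle with base $[s_0/2,3s_0/2]$ and apex $s_0-i\epsilon/4$, with $R_2=0$ at the apex. In the triangle, $\Im\Xi=\cO(y)$. If $c_0$ is small, then $\Im(\Xi\,ds)\ge0$ along each segment issuing from the apex, so the linear part of the equation generates contractions. As long as $\|R_2\|\le h$, the other terms are $\cO(h^2)$, and Duhamel's formula gives $\|R_2\|\le C(\omega)\varrho h<h/2$. Hence $R_2$ exists in the whole triangle.

On the base, the eigenvalues of $\Im\Xi$ have the sign of $s_0-s$ and modulus at least $c\varrho^{N_0-1}|s-s_0|$. By Gronwall's inequality, in both norms,
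\[
\|\psi(s)\|\le C\exp(-c\varrho^{N_0-1}(s-s_0)^2/h)\,\|\psi(s_0)\|,
\]
and $\|\psi(s)\|\ge c\|\psi(s_0)\|$ for $|s-s_0|\le h$. The exponential is at most $e^{-cL}$ for $|s-s_0|\ge s_0/4$. If $\psi(s_0)$ has only frequencies $|hj'|\le1/4$, then also
\[
\|(1-\Pi')q_0\psi(s)\|\le C(\omega)e^{-L/8}\|\psi(s_0)\|_*\le C(\omega)e^{-L/16}\|\psi(s_0)\| .
\]
Multiply $b^{1/2}\psi$ by a cutoff supported in the base, where $V=0$, and equal to 1 for $|s-s_0|\le s_0/4$. By (\ref{sh.2}), we obtain a space of dimension $k'\ge ch^{1-n}$ on which
\[
\|(A+h^2(q+V))v\|\le h^{-1}e^{-cL}\|v\| .
\]
For large $C_3$, (\ref{sc.1}) shows that $Z(h^2(q+V))$ is either singular or has $k'$ singular values of size $\cO(h^{-2}e^{-cL})$. Hence
\begin{equation}\label{sh.3}
u-U\le Ck+ChN|\ln h|-c\epsilon N
\end{equation}
for small $h$, with $c,C$ independent of $C_3$ and $\omega$.

\emph{Step 3: counting.} Let $f=f_1(\theta)f_2(t)$, where $0\le f_2\in C_0^\infty(]0,1[)$ is fixed and has integral 1. Choose $f_1$ smooth and zero for $\theta\ge2y$. Its derivative vanishes on $[-1,-2y]$, increases to 1 on $[-2y,-y]$, equals 1 on $[-y,y]$ and decreases to 0 on $[y,2y]$, with $f_1''=\cO(1/y)$. Then $f_1=\cO(y)$, and we cut it off on $[-2,-1]$.

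We use Steps 1 and 2 and Proposition \ref{re2} for the term $f_1''f_2$ in $|\theta|\le2y$. The rest of $\Delta f$ is $\cO(y)$ and is handled by Proposition \ref{re1} and (\ref{lo.10}). For $C_3$ large and $h$ small, this gives
\[
\int\Delta f\,(u-\Phi)\,dw\ge c\epsilon N-ChNL'-o(\epsilon N)\ge c\epsilon N/2 .
\]
There are no large eigenvalues with argument in $[-2,-1]$, and $F>-1$. So the left-hand side of (\ref{en.2}) equals
\[
\iint_{|\theta|\le2y}f_1'(\theta)f_2'(t)\,\cR(-1,\theta,1,h^{-2}e^t)\,d\theta\,dt .
\]
Therefore $\sup|\cR|\ge c\epsilon N/y\ge c'N\epsilon^{1/(N_0+1)}$, where the supremum is over $|\theta|\le2y$ and $h^{-2}\le\lambda\le eh^{-2}$. This holds almost surely for all small dyadic $h$. Given $\Lambda$, choose $h$ with $eh^{-2}\le\Lambda<4eh^{-2}$. By Fubini's theorem we can fix a smooth realization of $V$ for which the conclusion holds almost surely in $q$.
\end{proof}

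\begin{proof}[Proof of Proposition \ref{in3}]
We use complex translation. Let $b=1+\frac12e^{ix_1}$ and $P=-b^{1/2}\Delta\,b^{1/2}$. The range of $F$ is $[-\pi/6,\pi/6]$, and its only critical values are the endpoints. Take $\theta_1=0.4$ and $\theta_2=1$. Then $\vol p^{-1}(\Gamma)\asymp\lambda^{n/2}$.

Almost surely, $q$ is holomorphic for $|\Im x_1|<1$. Replacing $x_1$ by $x_1+\zeta$ in the coefficients of $P+q$, with $|\Im\zeta|<0.6$, gives a holomorphic family with domain $H^2$ and compact resolvent. Real translations are unitary, so analytic perturbation theory shows that the spectrum does not depend on $\zeta$. For $\zeta=i/2$, the argument of the principal symbol has modulus at most $\arcsin(e^{-1/2}/2)<0.4$. By ellipticity with a parameter, only finitely many eigenvalues have their argument in $[\theta_1,\theta_2]$.
\end{proof}

\end{document}
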